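# Growth and Decidable Inclusion for Context-Free Sets of Graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the context-free sets of graphs $L$, in the sense of hyperedge replacement (HR), for which one can decide whether $L$ is included in the language of a given grammar. They are exactly: (a) the sets of *polynomial growth*, where graphs are counted up to isomorphism; (b) the *bounded* sets, obtained from finitely many graphs by iterating finitely many connected pieces; (c) the *tame* sets, in which no equivalence relation definable in Counting Monadic Second Order Logic (CMSO) has unboundedly many large classes. For such a set, definability in CMSO and inclusion in both directions are decidable. For every other definable context-free set $L$, both equality with $L$ and definability of the context-free subsets of $L$ are undecidable. We also classify the growth of all context-free sets of graphs. The number of members of size at most $n$ is $\Theta(n^d)$, or its logarithm has order $n^{d/(d+1)}$, $n/(\log^{(r)}n)^{1/d}$ or $n$. Every case occurs, and the case and its parameters can be computed from the grammar.

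## 1. Introduction

A grammar presents an infinite set of graphs by saying how its members are assembled. A logical sentence presents one by saying what its members satisfy. Many verification tasks compare two such presentations, so one wants to know when inclusion can be decided.

The main positive result is due to Courcelle [Cou90]: the inclusion of a context-free set of graphs in a CMSO-definable one is decidable. It led Iosif and Zuleger [IZ26] to characterize the sets that are both context-free and definable, as the recognizable sets of bounded tree-width and as the parsable sets. This approach requires the *right-hand side* of the inclusion to be definable. As they point out, whether a grammar meets this requirement is undecidable, already for words [Gre68]. We ask what can be done when the right-hand side is an arbitrary grammar $\Gamma$.

**Question 1.1.** For which context-free sets $L$ is $L\subseteq\mathcal L(\Gamma)$ decidable? Inside which definable context-free sets is definability decidable?

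For words, inclusion is decidable exactly when $L$ is *bounded*, i.e., contained in some $w_1^*\cdots w_k^*$ [GS64, Hop69]. Bounded languages have polynomial growth, and all other context-free languages have exponential growth [Inc01, BG02].

Graphs do not obey this dichotomy. The disjoint unions of paths form a definable context-free set with $2^{\Theta(\sqrt n)}$ members of size at most $n$. Moreover, the word proofs compare words position by position, while an isomorphism may rearrange a graph in ways unrelated to its derivation.

**Question 1.2.** How fast can a context-free set of graphs grow, and can its growth be determined from a grammar?

**Our Contributions.** We answer both questions for all HR grammars, with no assumption on connectivity, degree or ambiguity.

Theorem 5.3 gives the complete list of growth rates and an algorithm that computes the rate of a grammar. In particular, nothing lies between polynomial growth and $2^{\Theta(\sqrt n)}$, and exponential growth is decidable.

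Theorem 6.4 proves the equivalence of: (1) $L$ has polynomial growth, (2) $L$ is bounded, (3) $L$ is tame, and (4) $L\subseteq\mathcal L(\Gamma)$ is decidable. When $L$ is definable, these are also equivalent to the decidability of (5) $L=\mathcal L(\Gamma)$ and of (6) definability for the context-free subsets of $L$. Thus equivalence and definability are undecidable even for grammars that generate only disjoint unions of unlabelled paths, or only forests of stars. On the positive side, we obtain a class with decidable inclusion that strictly contains the class of [IZ26] and is closed under union, intersection and difference (Corollary 6.5).

The proofs rest on one observation. Insert a pump $D$ of the grammar into a two-way infinite repetition of a fixed pump $C$. If this changes the isomorphism type of an infinite component, the change is visible in a finite ball, and it can serve as a marker that every isomorphism respects. Otherwise $D$ consists of periodic strips and of an unordered collection of other components, to which the analysis applies again.

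**Related Work.** Decidable inclusion for graph grammars has been pursued through syntactic restrictions that guarantee definability [CIZ24, BIZ25]. Theorem 6.4 marks the exact limit of what is possible without such a restriction. It extends the theorems of Ginsburg and Spanier [GS64, GS66] and Hopcroft [Hop69] from words to graphs.

The scale of growth rates is not new: Braunfeld [Bra22] found it for $\omega$-categorical structures of subexponential growth. Definable equivalence relations with many large classes play a similar role there. A gap below the partition function is also known for hereditary graph classes [BBSS09]. These results concern classes closed under substructures, which context-free sets need not be, and we do not use them.

Abstracting a context by the connectivity of its ports, and studying idempotents, follows Bojańczyk and Pilipczuk [BP16], who build on Simon [Sim90]. Lemma 2.2 is a variant of a known property of tree transducers [EIM21].

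## 2. Preliminaries

This section fixes notation, recalls the results we use, and defines growth types.

### 2.1. Graphs and Grammars

We use the definitions of [IZ26, CE12]. A *graph* is a finite hypergraph, taken up to isomorphism, with edges labelled from a finite alphabet of symbols of positive arity. Its *elements* are its vertices and edges, and $|G|$ is their number. Paths, distances, components and path-width refer to the incidence graph, and paths do not repeat elements. The *degree* of a vertex is the number of edges incident with it.

A graph of sort $\tau$ has pairwise distinct *sources* named by $\tau$. The HR operations are constants, parallel composition, renaming, and restriction, which *forgets* sources. A set is *context-free* if it is the language $\mathcal L(\Gamma)$ of a grammar over these operations. We assume, without loss of generality, that each nonterminal has one sort and occurs in some derivation, and that each rule has one operation. Languages have the empty sort. When we treat graphs with distinguished vertices as a language, we mark those vertices by unary edges with fresh labels.

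### 2.2. Definable Sets and Transductions

*Definable* means definable in CMSO over the incidence encoding. Transductions may copy their input and use set parameters.

**Theorem 2.1** ([Cou90, CE95, Cou95]; see [CE12]).

1. Every definable set of graphs is recognizable.
2. The evaluation of the derivation trees of a grammar is a definable transduction. The image of a context-free set, or of a recognizable set of terms, under a definable transduction is effectively context-free. In particular, so is the intersection of a context-free set with a definable set.
3. If $L$ is context-free and $\varphi(X_1,\dots,X_p)$ is a CMSO formula, then the set of tuples $(|X_1|,\dots,|X_p|)$ such that $G\models\varphi(X_1,\dots,X_p)$ for some $G\in L$ is effectively semilinear.

Hence emptiness, finiteness and inclusion in a definable set are decidable for context-free sets.

**Lemma 2.2.** *Fix a definable transduction from a recognizable set of terms to graphs. Every output $G$ has a preimage of size $O(|G|+1)$.*

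*Proof.* Take a preimage and colour it with the values of the parameters. Keep the root and the at most $|G|$ nodes that have a copy in the output, and close this set under least common ancestors. The other nodes form $O(|G|+1)$ factors, each a term with at most one hole.

Replace each factor by a smallest coloured factor with the same CMSO type, of a sufficiently large rank that depends only on the transduction and the set of terms. By compositionality, the new term is still in the set, the new factors produce no output, and the defining formulas keep their truth values on the kept nodes. So the output is unchanged. ∎

**Definition 2.3.** A set $L$ is *wild* if some CMSO formula $\varphi(x,y)$, without parameters, defines in each $G\in L$ an equivalence relation on a set of elements, and for every $m$ some $G\in L$ has at least $m$ classes of size at least $m$. Otherwise $L$ is *tame*.

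### 2.3. Growth Types

Let $\gamma_L(n)$ be the number of members of $L$ of size at most $n$. By Lemma 2.2, $\gamma_L(n)\le 2^{O(n)}$ for every context-free $L$. Write $\log^{(r)}$ for the $r$-fold iterated logarithm. The *growth types* are:

| type | condition | parameters |
|---|---|---|
| $\mathsf P_d$ | $\gamma_L(n)=\Theta(n^d)$ | $d\ge0$ |
| $\mathsf I_{0,d}$ | $\log\gamma_L(n)=\Theta(n^{d/(d+1)})$ | $d\ge1$ |
| $\mathsf I_{r,d}$ | $\log\gamma_L(n)=\Theta\big(n/(\log^{(r)}n)^{1/d}\big)$ | $r,d\ge1$ |
| $\mathsf E$ | $\log\gamma_L(n)=\Theta(n)$ | |

They are linearly ordered by rate. For $d\geq1$ we put $\mathsf P_d^+=\mathsf I_{0,d}$ and $\mathsf I_{r,d}^+=\mathsf I_{r+1,d}$, and we put $\mathsf E^+=\mathsf E$. The types other than $\mathsf P_d$ are unaffected by polynomial factors, constant powers and linear changes of $n$.

## 3. Bounded Sets of Graphs

This section defines the graph analogue of a bounded language and reduces its decision problems to Presburger arithmetic.

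A *context* is a graph with a tuple of distinct named *top ports* and a tuple of distinct named *bottom ports*. The product $CD$ glues the bottom ports of $C$ to the top ports of $D$ with the same names. Likewise, $C[G]$ glues them to the sources of $G$. An *anchor* is a vertex that is a top port and a bottom port under the same name. We write $C^\circ$ for the incidence graph of $C$ with its anchors deleted.

**Definition 3.1.** An *atom* is a context $C$ with the same names at the top and at the bottom, such that $C^\circ$ is nonempty and connected, and only anchors are both top and bottom ports.

A *template* $t$ consists of a graph $H$, atoms $C_1,\dots,C_p$ and, for each $j$, an injective map from the ports of $C_j$ to the vertices of $H$. For $\mathbf n\in\mathbb N_+^p$, the graph $t(\mathbf n)$ is obtained by gluing each power $C_j^{n_j}$ to $H$ along this map. A set is *bounded* if it is contained in the union of the images of finitely many templates.

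The definition applies also to graphs with sources and to contexts, whose sources or ports are then vertices of $H$. Applying an HR operation, or a bounded set of contexts, to bounded sets gives a bounded set.

The image $t(V)$ of a semilinear set $V$ is effectively context-free. Indeed, for a linear set, one nonterminal can extend all the powers simultaneously by any one period.

**Lemma 3.2.** *For each template $t$ one can construct a formula $\varphi_t(X_1,\dots,X_p)$ such that, for all $G$ and $\mathbf n\in\mathbb N^p$, we have $\mathbf n\in\mathbb N_+^p$ and $G\cong t(\mathbf n)$ iff $G\models\varphi_t(X_1,\dots,X_p)$ for some sets with $|X_j|=n_j$.*

*Proof.* In $C_j^{n_j}$, two copies of $C_j^\circ$ that are not consecutive are disjoint and nonadjacent. So the odd copies are the components of their union, and likewise the even copies.

The formula guesses the image of $H$, these two unions for each $j$, and a colouring of each union by the elements of $C_j^\circ$. It checks the following.

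- The colouring maps each component isomorphically onto $C_j^\circ$, and its edges are attached to the anchors as in $C_j$.
- If $C_j$ has ports other than anchors, the components form one chain, in which the bottom ports of each are the top ports of the next. The ends of the chain are attached to $H$ as prescribed.
- There are no other overlaps and no other elements.
- $X_j$ is nonempty and selects one element of each component, namely an edge in the case of a chain.

All of this is expressible in MSO. ∎

**Proposition 3.3.** *Given a grammar for a bounded set $L$ and an arbitrary grammar for a set $K$, one can decide whether $L\subseteq K$, whether $K\subseteq L$, and whether $L$ is definable. If $L\ne\emptyset$, then $L$ has a computable type $\mathsf P_d$.*

*Proof.* A finite union $B$ of images of templates is definable by Lemma 3.2, so $L\subseteq B$ is decidable. We can therefore find such a $B$ by enumeration. For each of its templates $t$, the sets $t^{-1}(L)$ and $t^{-1}(K)$ are effectively semilinear, by Theorem 2.1(3) applied to $\varphi_t$.

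Now $L\subseteq K$ iff $t^{-1}(L)\subseteq t^{-1}(K)$ for all $t$. Also, $K\subseteq L$ iff $K\subseteq B$ and the reverse inclusions hold.

We claim that $L$ is definable iff each $t^{-1}(L)$ is a finite union of products of ultimately periodic sets. For "if", add cardinality constraints to $\varphi_t$. For "only if", view $C_j^n$ as a graph whose sources are its ports. It is obtained by iterating a fixed derived operation, so its class in a locally finite congruence saturating $L$ is ultimately periodic in $n$. These classes determine whether $t(\mathbf n)\in L$.

The condition in the claim is decidable [GS66]. It holds iff, for each $j$, the relation "$a$ and $b$ are interchangeable in coordinate $j$" has finite index, and this is a Presburger sentence.

Finally, the relation $t(\mathbf n)\cong t'(\mathbf n')$ is effectively semilinear: apply Theorem 2.1(3) to the image of $t$ and the formula $\varphi_t(\mathbf X)\wedge\varphi_{t'}(\mathbf Y)$. Hence the lexicographically least representations $(t,\mathbf n)$ of the members of $L$ form effectively semilinear sets. Write them as disjoint unions of linear sets with linearly independent periods [ES69]. Since $|t(\mathbf n)|$ is affine and strictly increasing in each coordinate, $\gamma_L(n)=\Theta(n^d)$, where $d$ is the largest number of periods. ∎

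## 4. Pumps

This section reduces a grammar to finitely many semigroups of contexts and describes their members. We fix a grammar for $L$ whose sorts have at most $k$ names.

### 4.1. Pump Semigroups

A *pump* at a nonterminal $A$ is the context denoted by a derivation tree with root $A$ and one unexpanded leaf, labelled $A$. Its *type* records which ports are equal, and which pairs of ports are joined by a path having no port as an inner element. There are finitely many types, and the type of a product depends only on the types of its factors.

A *pump semigroup* $\Pi$ is the set, assumed nonempty, of all pumps at one nonterminal that have one given idempotent type. There are finitely many pump semigroups, and each is effectively context-free by Theorem 2.1(2). For each of them we fix a context $U$ and a graph $T$ such that $U[D[T]]\in L$ for all $D\in\Pi$.

An idempotent partial injection is a partial identity. So all members of $\Pi$ have anchors with the same names, and no other vertex is both a top and a bottom port.

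**Lemma 4.1.**

1. *For each $m$ there is $N$ such that, among any $N$ nodes on a branch of a derivation tree, there are $m+1$ nodes that delimit $m$ consecutive contexts in one pump semigroup.*
2. *There is a finite set of terms, built from HR operations and placeholders for pump semigroups, such that every graph of $L$ is obtained by filling the placeholders of one term with members of those semigroups.*

*Proof.* For (1), keep nodes with the same nonterminal, colour each pair by the type of the context between them, and apply Ramsey's theorem. The colour of a homogeneous triple is idempotent.

For (2), process a derivation tree from the root. At a starting node $x$, take a deepest descendant $y$ such that the context from $x$ to $y$ is in a pump semigroup, or $y=x$ if there is none. Output this context and the operation at $y$, and start again at the children of $y$. If a branch contained many starting nodes, two of them would delimit a member of a pump semigroup by (1). This contradicts the choice of $y$ for the upper one. So the resulting term has bounded height. ∎

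**Corollary 4.2.** *For each pump semigroup $\Pi$ we have $\gamma_\Pi(n)\le n^{O(1)}\gamma_L(n+O(1))$. Conversely, $\gamma_L(n)\le(2+\sum_\Pi\gamma_\Pi(n))^{O(1)}$.*

*Proof.* The context $D$ is determined by $U[D[T]]$ together with the positions in it of the $O(1)$ elements of $U$ and $T$. The second inequality follows from Lemma 4.1(2). ∎

### 4.2. Strands and Loose Components

Consider a two-way infinite product $\cdots D_{-1}D_0D_1\cdots$ of members of $\Pi$, with the anchors deleted. The ports shared by $D_i$ and $D_{i+1}$ form *level* $i$. Distinct levels are disjoint.

**Lemma 4.3.** *There is a family of disjoint nonempty sets $S$ of port names, depending only on $\Pi$, such that in every such product:*

1. *for each $S$, one component, called strand $S$, meets every level exactly in the ports named by $S$;*
2. *every other component meets at most one level, and so lies in at most two consecutive factors;*
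3. *two elements of a strand that lie in the same factor are connected within that factor and its two neighbours.*

*Proof.* Write $(s,i)$ for the port named $s$ at level $i$. For $i<j$, whether $(s,i)$ and $(s',j)$ are connected is determined by the types of the finite products to the left of level $i$, between the two levels, and to the right of level $j$. All these types are the same idempotent. So the answer depends only on $s$ and $s'$, and one factor on each side suffices to witness it. The same holds for two ports on one level.

Suppose that $(s,i)$ is connected to $(s',j)$ for some $i<j$. Then this holds for all $i<j$, so the ports named $s$ on all levels lie in one component. The names of this component at a given level are those connected to $s$ on that level, and these do not depend on the level or on the factors. This proves (1) and (2).

For (3), note that each element of a strand is connected, inside its factor, to a port of that factor. ∎

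For $D\in\Pi$, let $D^S$ consist of the anchors and of the components of $D^\circ$ that contain a port named in $S$. This is the contribution of $D$ to strand $S$. The set $\Pi^S=\{D^S\mid D\in\Pi\}$ is effectively context-free.

A component of $D^\circ$ that contains no port is *loose*. We regard it as a connected graph over a larger alphabet, in which the label of an edge also records its attachments to anchors. An edge attached only to anchors receives one private vertex. Let $\mathcal C(\Pi)$ be the set of loose components of members of $\Pi$. It is effectively context-free as well.

Fix one pump $C\in\Pi$. Let $P_S$ be strand $S$ of $\cdots CCC\cdots$, and let $X_{D,S}$ be strand $S$ of $\cdots CCDCC\cdots$. We view both as infinite graphs, by restoring the anchors incident with them as marked but *unnamed* vertices. Paths and distances in them still avoid the anchors.

**Definition 4.4.** $\Pi$ is *periodic* if $X_{D,S}\cong P_S$ for all $D\in\Pi$ and all $S$.

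### 4.3. Periodic and Aperiodic Pump Semigroups

**Lemma 4.5.** *If $\Pi$ is periodic, then each $\Pi^S$ is bounded.*

*Proof.* We first cut $P_S$ into atoms. Let $\sigma$ be the shift by one factor. It fixes the anchors and acts freely on the other elements, with finitely many orbits.

There is a connected set $F$ of edges that contains exactly one edge of each orbit. To build it, start with one edge. While an orbit is missing, connectivity gives an edge of a missing orbit that shares a non-anchor vertex with a translate of $F$. Translate it back and add it.

Let $I$ be the set of integers $i$ such that $F$ and $\sigma^iF$ share a non-anchor vertex. It is finite and symmetric, and it generates $\mathbb Z$. Put $\mu=\max I$ and $B=\bigcup_{0\le i<2\mu}\sigma^iF$.

The set $B$ is connected. Indeed, write the difference of two indices in $[0,2\mu)$ as a sum of steps from $I$. While steps of both signs remain, take a positive step if the current index is below $\mu$, and a negative step otherwise. Then finish monotonically. This walk stays in $[0,2\mu)$.

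The *blocks* $\sigma^{2\mu j}B$, for $j\in\mathbb Z$, partition the edges of $P_S$, and only consecutive blocks share non-anchor vertices. So $B$, with its endpoints, is an atom whose ports are the anchors and the vertices shared with the two neighbouring blocks.

Now identify $X_{D,S}$ with $P_S$, and mark the at most $4k$ blocks that contain a non-anchor port of $D$. A maximal run of unmarked blocks is connected and avoids these ports, so it lies entirely inside or entirely outside $D^S$. Thus $D^S$ consists of its anchors, parts of the marked blocks, and at most $4k$ powers of $B$ attached to them. Finitely many templates cover all the possibilities. ∎

**Lemma 4.6.** *If $\Pi$ is not periodic, then this is witnessed by a finite computation, some $\Pi^S$ has growth type $\mathsf E$, and $L$ is wild and has growth type $\mathsf E$.*

*Proof.* Suppose $X_{D,S}\not\cong P_S$, and let $x$ be a top port of $D$ named in $S$. The *$r$-ball* of a vertex consists of the edges at distance at most $r$ and their endpoints. It is rooted at that vertex, and its anchors are marked.

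For some $r$, the $r$-ball $\beta$ of $x$ does not occur in $P_S$. Otherwise, since $P_S$ has finitely many orbits, one vertex of $P_S$ would have the same balls as $x$ for all radii, and König's lemma would give an isomorphism. The tuple $(D,S,r)$ is the finite witness.

By Lemma 4.3(3), there is $\kappa\geq1$ such that, in any product of copies of $C$ and $D$, two elements of strand $S$ in one factor are at distance at most $\kappa$, along a path within three consecutive factors. Put $\kappa'=\kappa(r+3)$. If the copies of $D$ are separated by more than $r+1$ copies of $C$, then:

> (∗) every copy of $x$ has $r$-ball $\beta$, and every vertex of strand $S$ with $r$-ball $\beta$ is within distance $\kappa'$ of a copy of $x$.

The second part holds because a vertex more than $r+1$ factors away from all copies of $D$ has a ball that occurs in $P_S$.

*Growth.* Let $N=10\kappa'$. For $n_1,\dots,n_m\in\{N,4\kappa N\}$, put $Y=DC^{n_1}D\cdots DC^{n_m}D$. Consider strand $S$ of $\cdots CCYCC\cdots$, which is determined by $Y^S$. Let $x_0,\dots,x_m$ be the copies of $x$, and let $\delta$ be the distance from $x_0$. A path from $x_0$ to $x_i$ passes through the preceding copy of $D$ and then crosses $n_i$ factors. Hence
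$$n_i-\kappa\le\delta(x_i)-\delta(x_{i-1})\le\kappa(n_i+1).$$

By (∗), the values of $\delta$ on the vertices with ball $\beta$ form $m+1$ clusters. Each has diameter at most $2\kappa'$, and consecutive clusters are at least $7\kappa'$ apart. The minima of clusters $i-1$ and $i$ differ by less than $2\kappa N$ if $n_i=N$, and by more otherwise. So $Y^S$ determines $n_1,\dots,n_m$. As $|Y|=O(m)$, the sets $\Pi^S$ and $\Pi$ have type $\mathsf E$, and so does $L$ by Corollary 4.2.

*Wildness.* Consider the graphs $U[(DC^n)^m[T]]$. There is $\Delta$, independent of $n$ and $m$, such that for $m>\Delta$ the vertices of degree above $\Delta$ are exactly the anchors incident with an edge of $C$ or $D$. Using this description of the anchors, "the $r$-ball of $y$ is $\beta$" is definable without parameters.

Delete the vertices of degree above $\Delta$. Then delete all elements within distance $\kappa$ of a vertex with ball $\beta$. Let $\varphi$ express connectivity in what remains. For large $n$, every copy of $D^S$ after the first is deleted. Between two consecutive deleted copies, the middle of the strand survives by (∗), and it contains a path of length $n-O(1)$. These paths are in different components, because the deleted copies separate the strand. So $\varphi$ has at least $m-2$ classes of size at least $n-O(1)$. ∎

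**Proposition 4.7.** *Periodicity is decidable. If every pump semigroup $\Pi$ is periodic and every $\mathcal C(\Pi)$ is finite, then $L$ is bounded. Otherwise $L$ is wild.*

*Proof.* Search in parallel for a witness as in Lemma 4.6 and for templates covering all the sets $\Pi^S$. By Lemmas 4.5 and 4.6, exactly one search succeeds.

Suppose that $\Pi$ is periodic and $\mathcal C(\Pi)$ is finite. A member $D$ of $\Pi$ consists of its parts $D^S$, its loose components, and at most $2k$ other components of $D^\circ$. By Lemma 4.3(2), each of the latter is contained in a loose component of $CDC$, so it has bounded size. The loose components form powers of finitely many atoms whose ports are all anchors. With Lemma 4.5, it follows that $\Pi$ is bounded. If this holds for every $\Pi$, then $L$ is bounded by Lemma 4.1(2).

By Lemma 4.6, it remains to show that $L$ is wild when some $\mathcal C(\Pi)$ is infinite. If $c$ is a loose component of $D$, then $U[D^m[T]]$ contains $m$ copies of $c$.

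If the degrees in $\mathcal C(\Pi)$ are unbounded, then for some position $j$ the formula "$x$ and $y$ are edges with the same $j$-th vertex" witnesses wildness. If they are at most $\Delta$, take connectivity after deleting the vertices of degree above $\Delta$. For $m>\Delta$ this deletes every anchor adjacent to $c$, so the copies of $c$ are classes. ∎

## 5. Growth of Context-Free Sets of Graphs

We first compute the growth of a periodic pump semigroup from the growth of its loose components. We then show that passing to loose components cannot go on forever.

### 5.1. Counting with Loose Components

**Lemma 5.1.** *If $\Pi$ is periodic and $\mathcal C(\Pi)$ is infinite of growth type $\theta$, then $\Pi$ has growth type $\theta^+$.*

*Proof.* Let $f=\gamma_{\mathcal C(\Pi)}$. If $\theta$ is not polynomial, write $\log f(s)=\Theta(s/g(s))$, where $g(s)$ is $s^{1/(d+1)}$, $(\log^{(r)}s)^{1/d}$ or $1$. Define $s_n$ by $s_n/g(s_n)=\log n$. In the three cases, $g(s_n)$ has order $(\log n)^{1/d}$, $(\log^{(r+1)}n)^{1/d}$ and $1$. So $n/g(s_n)$ is the rate that defines $\theta^+$.

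*Upper bound.* A pump $D$ is determined by $CDC$ and the positions of $O(1)$ elements. In turn, $CDC$ is determined by its strand parts and the multiset of its loose components, since its remaining components lie in the two copies of $C$. By Lemma 4.5, $\gamma_\Pi(n)\le n^{O(1)}M(O(n))$, where $M(n)$ counts the multisets over $\mathcal C(\Pi)$ of total size at most $n$.

For every $\xi>0$ we have $M(n)\le e^{\xi n}\prod_c(1-e^{-\xi|c|})^{-1}$. Using $u/(e^u-1)\le e^{-u/2}$, we get
$$\log M(n)\le\xi n+\int_1^\infty\frac{\xi f(s)}{e^{\xi s}-1}\,ds\le\xi n+\int_1^\infty f(s)\,e^{-\xi s/2}\,\frac{ds}{s}.$$

If $\theta=\mathsf P_d$, the integral is $O(\xi^{-d})$, and we take $\xi=n^{-1/(d+1)}$. Otherwise, choose a constant $\eta>0$ such that $f(\eta s_n)\le\sqrt n$ for large $n$. Take $\xi=a/g(s_n)$, with a constant $a$ so large that $f(s)\le e^{\xi s/4}$ for $s\ge\eta s_n$. The integral is then at most $\sqrt n\log s_n+4/\xi$, so $\log M(n)=O(n/g(s_n))$.

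*Lower bound.* By Lemma 2.2, each $c\in\mathcal C(\Pi)$ is a loose component of a pump $D_c\in\Pi$ of size $O(|c|)$. Put $B_c=CD_cC$.

Choose $\varepsilon>0$ such that $f(\varepsilon s)\le f(s)/2$ for large $s$. Let $\mathcal C_s$ be the set of members of $\mathcal C(\Pi)$ with size in $(\varepsilon s,s]$. For $c\in\mathcal C_s$, let $v_c\in\mathbb N^{\mathcal C_s}$ count the loose components of $B_c$ of each isomorphism type in $\mathcal C_s$.

The support of $v_c$ contains $c$ and has size $O(1)$. The supports of a maximal linearly independent family of these vectors cover $\mathcal C_s$. So there is such a family with $\Omega(f(s))$ members.

For a nonempty subset $J$ of this family, form a product of the corresponding $B_c$. It has size $O(s|J|)$. A loose component that crosses a junction lies in $CC$, so for large $s$ the vector of the product is $\sum_{c\in J}v_c$. Distinct subsets therefore give nonisomorphic pumps.

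If $\theta=\mathsf P_d$, let $s$ be a small constant multiple of $n^{1/(d+1)}$ and use all subsets. This gives $2^{\Omega(n^{d/(d+1)})}$ pumps of size at most $n$.

Otherwise, let $s$ be a constant multiple of $s_n$ so large that the family has at least $n^2$ members. Use subsets of size $j=\lfloor\eta' n/s\rfloor$, for a small constant $\eta'>0$. There are at least $n^j$ of them, and $j\log n=\Omega(n/g(s_n))$. ∎

### 5.2. The Growth Spectrum

**Lemma 5.2.** *Suppose all pump semigroups of the grammar for $L$ are periodic. Then there is a bound on the length of any sequence of nonempty sets $L=K_0,K_1,K_2,\dots$ in which $K_{i+1}=\mathcal C(\Pi_i)$ for a pump semigroup $\Pi_i$ of a grammar for $K_i$, starting with the given grammar for $L$.*

*Proof.* Let $\Delta\ge1$ bound the degrees of the non-anchor vertices of all the strands $P_S$, over all pump semigroups of $L$. Call a vertex *heavy* if its degree exceeds $\Delta$.

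We first show that paths in graphs of $L$ contain boundedly many heavy vertices. Suppose that a path $\pi$ contains very many. Each vertex is forgotten at one node of the derivation tree. Descend from the root, always to a child below which the most heavy vertices of $\pi$ are forgotten. This gives many nodes on a branch such that more than $k$ of those vertices are forgotten between any two of the nodes.

By Lemma 4.1(1), we obtain consecutive contexts $D_1,\dots,D_m$ in one pump semigroup, with $m$ as large as we wish. Each $D_i$ contains a heavy vertex $v_i$ of $\pi$ that is not a port. By periodicity, $v_i$ is not in a strand. So, for $1<i<m$, it lies in a loose component of $D_1\cdots D_m$ that is contained in two consecutive factors. Thus $\pi$ meets at least $(m-2)/2$ loose components of the product. But it must pass through an anchor between any two of them, so it meets at most $k+1$. This is a contradiction for large $m$.

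For a connected graph $G$, let $h(G)$ be the minimum, over all elements $y$, of the largest number of heavy vertices on a path starting at $y$. The members of $K_i$ are connected for $i\geq1$. Their vertices have the same degrees as in the graphs they come from, apart from private vertices, which are not heavy. So $h$ is bounded on $K_1$.

Let $i\ge1$, and let $c\in K_{i+1}$ be a loose component of $D\in\Pi_i$. For large $m$, consider $G=U[D^m[T]]\in K_i$. Since $G$ is connected, $c$ is adjacent to an anchor $z$, and $z$ is heavy in $G$.

From any element $y$ of $G$, take a path to $z$. The number of copies of $c$ that it meets exceeds the number of anchors by at most one. So the path can be continued into an unused copy of $c$, where it can collect $h(c)$ further heavy vertices. Hence $h(G)\ge h(c)+1$. The maximum of $h$ on $K_i$ therefore decreases strictly with $i$. ∎

**Theorem 5.3.** *Every nonempty context-free set of graphs has one of the growth types $\mathsf P_d$, $\mathsf I_{r,d}$, $\mathsf E$, and this type is computable from a grammar. The type is polynomial iff the set is bounded. Every type is attained by a definable context-free set.*

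*Proof.* The algorithm distinguishes three cases, which is possible by Proposition 4.7 and Theorem 2.1.

- Some pump semigroup is not periodic. Then the type is $\mathsf E$, by Lemma 4.6.
- All pump semigroups are periodic and all sets $\mathcal C(\Pi)$ are finite. Then $L$ is bounded, and Proposition 3.3 computes its type.
- Otherwise, compute grammars for the infinite sets $\mathcal C(\Pi)$ and determine their types recursively. Let $\theta$ be the largest. The semigroups with finite $\mathcal C(\Pi)$ are bounded, as shown in Proposition 4.7. By Lemma 5.1 and Corollary 4.2, $L$ has type $\theta^+$.

The recursion branches finitely and has bounded depth by Lemma 5.2. Its correctness, including the existence of a type, follows by induction on the depth. Only the second case yields a polynomial type, and bounded sets have polynomial growth.

For the last claim, the directed paths labelled by words of $a_1^+\cdots a_d^+$ have type $\mathsf P_d$ for $d\geq1$, and a singleton has type $\mathsf P_0$. The directed paths labelled by arbitrary words on two letters have type $\mathsf E$.

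The counting in Lemma 5.1, with the $v_c$ taken to be unit vectors, shows that disjoint unions of connected graphs from an infinite set of type $\theta$ have type $\theta^+$. This gives $\mathsf I_{0,d}$. To pass from $\mathsf I_{r,d}$ to $\mathsf I_{r+1,d}$, add to each graph a new vertex, joined to all the others by edges with a fresh label, and take disjoint unions again. These sets are definable and have bounded tree-width, so they are context-free [IZ26]. ∎

## 6. Sets of Graphs with Decidable Inclusion

This section shows that every wild context-free set can encode computations. We then collect the results into one characterization.

### 6.1. Prescribing the Sizes of Classes

The encoding must be readable from the graph alone, since a grammar may derive that graph in many ways. We use the sizes of the classes of a definable equivalence relation.

**Lemma 6.1.** *Let $L$ be context-free and wild. There are a CMSO formula $\psi(x,y)$, defining an equivalence relation on a set of elements, and constants $\rho,\lambda,M,p\ge1$ with the following property. For every finite nonempty $A\subseteq\mathbb N$, some $G\in L$ of path-width at most $p$ has exactly $M$ classes of size $\rho+\lambda a$ for each $a\in A$, and no other classes.*

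*Proof.* Let $\varphi$ witness wildness. For each class of size $j$ in a graph $G\in L$, add an isolated vertex and attach to it $j$ unary edges with a fresh label. Call the number of such edges at a vertex its *weight*. The resulting set $L^+$ is context-free, by Theorem 2.1(2). By Lemma 4.1(2), some pump semigroup $\Pi$ of a grammar for $L^+$ has members with non-port vertices of arbitrarily large weight.

Now take a grammar for the context-free set $\Pi$ itself, and a derivation tree of a member with a non-port vertex $v$ of very large weight. Start at the highest node where $v$ is a source. Descend, always to a child that contributes the most weight to $v$. We find many nodes on a branch at which $v$ is a source with the same name and the contributed weight strictly decreases.

By Lemma 4.1(1), two of these nodes delimit a pump $Q$ of idempotent type in which $v$ is an anchor of positive weight. Iterating it gives contexts
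$$D(n)=E[Q^n[T']]\in\Pi\qquad(n\ge1).$$
The port marks lie in $E$ and $T'$, because each mark occurs only once. A vertex of $E$ or $T'$ has weight $a+bn$ in $D(n)$, for constants $a,b\geq0$, and $b\ge1$ for $v$. Every other vertex belongs to at most two copies of $Q$, so its weight is bounded.

Put $B(n)=D(1)D(n)D(1)$, and consider
$$U[B(n_1)\cdots B(n_m)[T]]\in L^+.$$
These graphs have bounded path-width. There are a constant $\Delta$ and a nonempty finite list of pairs $(a_j,b_j)$, with $b_j\ge1$, such that their weights consist of:

- the numbers $a_j+b_jn_i$, one for each $i$ and $j$;
- for the anchors of $\Pi$, numbers $c+c'm+c''\sum_in_i$, with constants $c,c',c''$ and $0\le c\le\Delta$;
- numbers at most $\Delta$.

Choose $n_0$ so large that the values $a_j+b_jn_0$ exceed $\Delta$ and differ for different pairs. Choose $q$ larger than all of them, and put $\rho=a_1+b_1n_0$ and $\lambda=b_1q$.

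Given $A$, let $n_1,\dots,n_m$ list each number $n_0+qa$, for $a\in A$, exactly $q$ times. Then $q$ divides both $m$ and $\sum_in_i$. The weights congruent to $\rho$ modulo $q$ are therefore exactly the numbers $\rho+\lambda a$. Each occurs $M$ times, where $M$ is $q$ times the number of occurrences of $(a_1,b_1)$ in the list.

Delete the added vertices and edges to obtain $G\in L$. Let $\psi$ be the restriction of $\varphi$ to the classes whose size is congruent to $\rho$ modulo $q$. ∎

### 6.2. Encoding Computations

Let $R$ be the set of graphs of path-width at most $p$ over the alphabet of $L$. It is definable, because bounded path-width is characterized by finitely many excluded minors [RS04]. It is also the image of a regular word language under a definable transduction, namely the evaluation of path decompositions.

We use two facts about multiple context-free word languages. They are effectively closed under rational transductions [SMFK91] and are effectively context-free as sets of graphs [EH91, Wei92]. They also include the word problem of $\mathbb Z^n$ for every $n$, by explicit grammars [Ho18, GMS22].

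**Lemma 6.2.** *Given a CMSO formula $\chi(X_1,\dots,X_j)$ and a semilinear set $V\subseteq\mathbb N^j$, one can construct a grammar for the set of $G\in R$ that satisfy $\chi$ for some sets with $(|X_1|,\dots,|X_j|)\in V$.*

*Proof.* Consider words that describe a path decomposition, annotated with sets satisfying $\chi$. They form a regular language, and each $|X_i|$ is a linear function of the letter counts. So the words we want form a regular language restricted by a semilinear condition on letter counts.

For a linear condition, this is the image of the word problem of some $\mathbb Z^n$ under a rational transduction. The transducer reads one generator for each letter it outputs. It then reads the inverse of the base vector and the inverses of any number of periods. Hence the language is context-free as a set of graphs, and Theorem 2.1(2) applies. ∎

**Proposition 6.3.** *Let $L$ be context-free and wild. From a Turing machine one can construct a grammar for a set $K$ such that $L\subseteq K$ iff the machine does not halt. If the machine halts and $L$ is definable, then $L\cap K$ is not definable.*

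*Proof.* We use the standard encoding of a computation table, written row by row. It gives an alphabet $\{0,\dots,e-1\}$, relations $H$ and $V$ on it, and letters *start*, *mark* and *stop*. A *solution* is a word $c_0\cdots c_{N-1}$ such that:

- $c_0$ is *start*, and both *mark* and *stop* occur;
- $(c_i,c_{i+1})\in H$ whenever $i+1<N$;
- $(c_i,c_{i+w})\in V$ whenever $c_w$ is *mark* and $i+w<N$.

Each letter holds a cell, its two neighbours, and flags for the borders of the table. The letter *mark* begins the second row and so fixes the width. The letter *stop* can first occur only after a halting state, and it can then be repeated freely. So there is no solution if the machine does not halt, and there are arbitrarily long solutions if it does.

Take $\psi,\rho,\lambda,M,p$ from Lemma 6.1. We may assume that $\psi$ defines an equivalence relation on a set of elements in every graph. A class of size $\rho+\lambda(ei+c)$, with $i\geq0$ and $0\le c<e$, has *position* $i$ and *letter* $c$. A graph *encodes* $c_0\cdots c_{N-1}$ if it has exactly $M$ classes with position $i$ and letter $c_i$, for each $i<N$, and no other classes. By Lemma 6.1, every nonempty word is encoded by a graph in $L\cap R$.

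A graph fails to encode a solution iff one of the following holds:

1. it has no class, or some class has no position;
2. $M+1$ classes share a position, or two classes share a position but not a letter;
3. some class has a position $i$ such that $M(i+1)$ exceeds the total number of classes;
4. a class at position $0$ does not have the letter *start*, or one of *mark* and *stop* is the letter of no class;
5. two classes violate the condition on $H$, or three classes violate the condition on $V$.

Indeed, suppose that (1)–(3) fail, and let $N-1$ be the largest position. There are at least $MN$ classes, and at most $M$ at each position. So every position below $N$ occurs exactly $M$ times, and the graph encodes a word. Conditions (4) and (5) say that this word is not a solution.

Each condition is a finite disjunction of conditions of the form in Lemma 6.2. The sets involved are boundedly many classes and a set of representatives of all classes. The absence of a letter is expressible in CMSO, because the letter of a class is determined by its size modulo $\lambda e$.

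So the set $W$ of graphs in $R$ that encode no solution is effectively context-free. Put $K=(L\setminus R)\cup W$. It is context-free, and $L\setminus K$ consists of the graphs in $L\cap R$ that encode a solution. This proves the first claim.

Suppose that the machine halts, and that both $L$ and $L\cap K$ are definable. Then $L\setminus K$ is definable. By Theorem 2.1(3), the pairs (number of classes, total size of the classes) of its members form a semilinear set. But these pairs are $(MN,\Theta(N^2))$, with $N$ unbounded, and no such set is semilinear. ∎

### 6.3. The Characterization

**Theorem 6.4.** *For every context-free set of graphs $L$, the following are equivalent:*

1. *$L$ has polynomial growth;*
2. *$L$ is bounded;*
3. *$L$ is tame;*
4. *it is decidable, given a grammar $\Gamma$, whether $L\subseteq\mathcal L(\Gamma)$.*

*If $L$ is also definable, these conditions are equivalent to each of:*

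5. *it is decidable, given $\Gamma$, whether $L=\mathcal L(\Gamma)$;*
6. *it is decidable, given $\Gamma$ with $\mathcal L(\Gamma)\subseteq L$, whether $\mathcal L(\Gamma)$ is definable.*

*Whether (1)–(4) hold can be decided from a grammar for $L$.*

*Proof.* (1) ⇔ (2), and the last claim, follow from Theorem 5.3.

(2) ⇒ (4), (5), (6). By Proposition 3.3, since subsets of bounded sets are bounded.

(4) ⇒ (3). By Proposition 6.3.

(3) ⇒ (2). By Proposition 4.7.

(5) ⇒ (3) and (6) ⇒ (3). Suppose that $L$ is definable and wild, and take $K$ from Proposition 6.3. The set $L\cap K$ is effectively context-free. If the machine does not halt, it equals $L$ and is definable. If the machine halts, it differs from $L$ and is not definable. ∎

**Corollary 6.5.** *Consider the sets $L_1\cup L_2$, where $L_1$ is a context-free set given with a defining CMSO sentence, and $L_2$ is a context-free set of polynomial growth. This class is effectively closed under union, intersection and difference. Inclusion and definability are decidable in it.*

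*Proof.* Given two such sets, compute a finite union $B$ of images of templates that covers both polynomial parts. The set $B$ is definable.

Outside $B$, both sets are definable and context-free, and so are their union, intersection and difference. Inside $B$, they are given by their semilinear preimages under the templates. These preimages are closed under Boolean operations and have context-free images.

Inclusion is the emptiness of the difference. A set of the class is definable iff its intersection with $B$ is, which Proposition 3.3 decides. ∎

The class contains the paths labelled $a^nb^n$, for $n\geq1$. So it strictly extends the class of definable context-free sets.

## 7. Conclusions

Every context-free set of graphs has a computable growth type from an explicit list. The first gap in this list, between polynomial growth and $2^{\Theta(\sqrt n)}$, is exactly where inclusion in an arbitrary grammar becomes undecidable. For definable context-free sets, it is also where equivalence and definability become undecidable.

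Three matters are not settled here. Our algorithms search for certificates, and we give no complexity bounds. We do not characterize the sets $L$ for which $\mathcal L(\Gamma)\subseteq L$ is decidable, although they include the definable sets and the class of Corollary 6.5. Finally, the analysis of strands uses sparsity. We do not know whether the same results hold for vertex-replacement grammars, for which definable decompositions have recently been obtained [Sie26].
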